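\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\vi}{\vskip 0.1in \noindent}

\begin{document}
\title{Uniform hyperfiniteness without a degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

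\begin{abstract}
Elek proved that a measured graph with bounded degrees and bounded Radon-Nikodym cocycle is uniformly hyperfinite if and only if it is uniformly amenable. We replace the degree bound by the condition that graphs appearing as subdivisions with paths of length at most $r$ have average degree $e^{o(r)}$. Under this condition, uniform hyperfiniteness is equivalent to uniform amenability of all induced subgraphs with common constants. The threshold is sharp: the equivalence fails at every exponential rate. As a corollary, every subgraph-closed class with strongly sublinear separators has Property A. The weighted part of Elek's theory does not extend. We construct a class of polylogarithmic expansion that is not fractionally treewidth-fragile, which disproves a conjecture of Dvo\v{r}\'ak.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
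\noindent
We begin with the basic notions; see \cite{KM} for background. A \textbf{measured graph} $(\cG,X,\mu)$ is a locally finite Borel graph $\cG$ on a standard Borel space $X$, together with a quasi-invariant probability measure $\mu$. \emph{We do not assume that the degrees are bounded.} The components of $\cG$ are its \textbf{orbits}, and $E_\cG$ is the orbit relation. Invariant null sets will be discarded freely. We write $\cG_A$ for the graph induced on $A$, and $B_R(x,G)$ for a ball in a graph $G$. A \textbf{$K$-separator} of $G$ is a vertex set $Z$ such that no component of $G-Z$ has more than $K$ vertices.
\vi
The \textbf{Radon-Nikodym cocycle} $\rho(x,y)$ is the weight of $x$ relative to $y$. It satisfies
\begin{equation}\label{mtp}
\int \sum_y f(x,y)\,d\mu(x)=\int\sum_x f(x,y)\rho(x,y)\,d\mu(y)
\end{equation}
for Borel functions $f\geq 0$ on $E_\cG$. The cocycle is \textbf{bounded} if there is an $M\geq 2$ such that $\rho(x,y)\leq M$ for all adjacent $x,y$. If the degrees are bounded too, then $\cG$ is of \textbf{bounded type}.
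\vi
The graph is \textbf{$\mu$-hyperfinite} if $E_\cG$ is an increasing union of finite Borel equivalence relations, off an invariant null set. It is \textbf{$\mu$-amenable} if, off such a set, there are Borel maps $p_n$ assigning to each point a probability measure on its orbit, with $\|p_n(x)-p_n(y)\|_1\to 0$ for all $(x,y)\in E_\cG$.

\begin{theorem}[Connes, Feldman and Weiss \cite{CFW}]\label{cfw}
For measured graphs, $\mu$-amenability and $\mu$-hyperfiniteness are equivalent.
\end{theorem}

\noindent
Elek \cite{Elek} introduced uniform versions of the two properties.

\begin{definition}
A measured graph is \textbf{uniformly hyperfinite} if for every $\eps>0$ there is a $K$ such that, for every Borel set $A$, the graph $\cG_A$ has a Borel $K$-separator of measure at most $\eps\mu(A)$.
\end{definition}

\begin{definition}
An \textbf{$(\eps,R)$-Reiter function} on a graph $G$ is a map $p:V(G)\to\Prob(V(G))$ such that
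\begin{itemize}
\item $\Supp(p(x))\subset B_R(x,G)$ for every $x$,
\item $\|p(x)-p(y)\|_1\leq\eps$ for all adjacent $x,y$.
\end{itemize}
A measured graph is \textbf{uniformly amenable} if for every $\eps>0$ it has, for some $R$, a Borel $(\eps,R)$-Reiter function off an invariant null set. It is \textbf{hereditarily uniformly amenable} if this holds for all the graphs $\cG_A$, each with its own path metric, with $R$ independent of the Borel set $A$.
\end{definition}

\noindent
In \cite{Elek} the second inequality is summed over the neighbours of $x$. For bounded degrees this makes no difference, and neither does the word ``hereditarily'' (Lemma \ref{hereditary}).

\begin{theorem}[Elek \cite{Elek}]\label{elek}
For measured graphs of bounded type, uniform hyperfiniteness and uniform amenability are equivalent.
\end{theorem}

\noindent
An example in \cite{Elek} shows that the bound on the cocycle cannot be omitted. Our subject is the other hypothesis, the bound on the degrees. It is also assumed in the later work of Elek and Tim\'ar \cite{ET}, which identifies uniform Borel amenability with randomized hyperfiniteness. We replace it by a growth condition.
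\vi
An \textbf{$r$-subdivision} of a finite simple graph $F$ is obtained by replacing its edges with internally disjoint paths of length at most $r$. For a graph $G$ let
$$\Delta_G(r)=\sup\Big\{\frac{|E(F)|}{|V(F)|}\ :\ G\text{ contains an $r$-subdivision of }F\Big\}.$$
For a class $\cC$ of graphs, $\Delta_\cC(r)$ is the supremum over its members.

\begin{definition}
A measured graph is of \textbf{subexponential type} if its cocycle is bounded, $\Delta_\cG(r)$ is finite for every $r$, and $\Delta_\cG(r)\leq e^{o(r)}$ as $r\to\infty$.
\end{definition}

\noindent
If the degrees are at most $d$, then $\Delta_\cG(r)\leq d/2$ for all $r$. So bounded type implies subexponential type. The growth condition also holds for graphs of arbitrary degrees that exclude a topological minor or have polynomial expansion.

A class of finite graphs is \textbf{hyperfinite} if for every $\eps>0$ there is a $K$ such that each member $G$ has a $K$-separator with at most $\eps|V(G)|$ vertices. Our main result is the following extension of Theorem \ref{elek}.

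\begin{theorem}\label{main}
For a measured graph $(\cG,X,\mu)$ of subexponential type the following are equivalent.
\begin{enumerate}
\item[(a)] $\cG$ is uniformly hyperfinite.
\item[(b)] $\cG$ is $\mu$-hyperfinite and, off an invariant null set, its finite subgraphs form a hyperfinite class.
\item[(c)] $\cG$ is hereditarily uniformly amenable.
\end{enumerate}
\end{theorem}

\noindent
One would like to have (a)$\Rightarrow$(c) with no growth condition at all. This is false, and it fails at every exponential rate.

\begin{theorem}\label{sharp}
For every $\lambda>1$ there is a measured graph with an invariant measure and with $\Delta_\cG(r)=O(\lambda^r)$ that is uniformly hyperfinite but not uniformly amenable.
\end{theorem}

\noindent
Theorem \ref{sharp} is proved in Section \ref{further}, and Theorem \ref{main} in Sections \ref{ab}--\ref{ca}. The proof in \cite{Elek} passes through weighted hyperfiniteness, whereas ours uses random walks. A new route is needed: in the last section we show that the natural unbounded degree form of weighted hyperfiniteness can fail even if $\Delta_\cG$ grows polylogarithmically. This disproves Dvo\v{r}\'ak's conjecture on fractional treewidth-fragility.

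\section{Further motivation and examples}\label{further}
\noindent
Following Yu \cite{Yu}, we say that a class of finite graphs has \textbf{Property A} if for every $\eps>0$ there is an $R$ such that every member has an $(\eps,R)$-Reiter function. A subgraph-closed hyperfinite class \emph{of bounded degree} has Property A. This is due to Elek \cite{ElekULA}, building on Sako \cite{Sako} and on Romero, Wrochna and \v{Z}ivn\'y \cite{RWZ}. For unbounded degrees, Property A is known for special classes, such as proper minor-closed ones, which have asymptotic dimension at most two \cite{BBE}. The core of Theorem \ref{main} is the following statement, proved in Section \ref{walks}.

\begin{theorem}\label{finite}
Let $\cC$ be a subgraph-closed hyperfinite class of finite graphs. If $\Delta_\cC(r)$ is finite for every $r$ and $\Delta_\cC(r)\leq e^{o(r)}$, then $\cC$ has Property A.
\end{theorem}

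\noindent
A class has \textbf{strongly sublinear separators} if, for some $\gamma>0$, every member with $n$ vertices has a $(2n/3)$-separator of size $O(n^{1-\gamma})$. Let $\nabla_r(G)$ be the largest value of $|E(F)|/|V(F)|$ over the minors $F$ of $G$ whose branch sets have radius at most $r$. Clearly $\Delta_G(r)\leq\nabla_r(G)$. We use two known facts about subgraph-closed classes.
\begin{itemize}
\item Such a class has strongly sublinear separators if and only if $\nabla_r$ is bounded on it by a polynomial in $r$ (Dvo\v{r}\'ak and Norin \cite{DN}; the ``if'' part comes from \cite{PRS}).
\item If it has strongly sublinear separators, then it is hyperfinite, by the recursive splitting of Lipton and Tarjan \cite{LT}.
\end{itemize}
Together with Theorem \ref{finite} they give the next corollary.

\begin{corollary}
Every subgraph-closed class with strongly sublinear separators has Property A.
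\end{corollary}

\noindent
Next we check that Theorem \ref{main} contains Theorem \ref{elek}.

\begin{lemma}\label{hereditary}
A uniformly amenable measured graph of bounded degrees is hereditarily uniformly amenable.
\end{lemma}
\begin{proof}
Let $d\geq2$ bound the degrees, let $p$ be a Borel $(\eps,R)$-Reiter function, and fix a Borel linear order on $X$. For $x\in A$ and $z\in B_R(x,\cG)$, let $\tau_x(z)$ be the first point of the component of $x$ in the graph induced on $A\cap B_R(z,\cG)$. If $x,y\in A$ are adjacent, then $\tau_x=\tau_y$ wherever both are defined. Hence the push-forwards $(\tau_x)_*p(x)$ form an $(\eps,d^{R+1})$-Reiter function on $\cG_A$.
\end{proof}

\noindent
To estimate $\Delta$ and $\nabla$ in our examples we use the strong colouring numbers of Kierstead and Yang \cite{KY}. Let $G$ be a finite graph with linearly ordered vertices. Say that $x$ \textbf{$r$-reaches} $y$ if $y<x$ and they are joined by a path of length at most $r$ whose inner vertices come after $x$. Let $\reach_G(r)$ be the largest number of vertices that a single vertex $r$-reaches. The following is well known (see \cite{ER}).

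\begin{lemma}\label{reach}
We have $\Delta_G(r)\leq\reach_G(r)$ and $\nabla_r(G)\leq\reach_G(4r+1)$.
\end{lemma}
\begin{proof}
Given an $r$-subdivision of $F$, charge each edge of $F$ to its later end $x$, and follow its path from $x$ until the first vertex preceding $x$. Then $x$ $r$-reaches this vertex, and different edges charged to $x$ give different vertices.

Given a minor, represent each branch set by its first vertex and argue in the same way, using paths of length at most $4r+1$ inside the union of two adjacent branch sets. The vertex found lies in the other branch set.
\end{proof}

\noindent
A sequence of finite graphs $G_1,G_2,\dots$ defines a measured graph with an invariant measure: take the disjoint union and spread mass $2^{-n}$ uniformly over $G_n$. (A product with $[0,1]$ makes the measure non-atomic.) It is uniformly hyperfinite exactly when the subgraphs of the $G_n$ form a hyperfinite class. It is uniformly amenable exactly when $\{G_n\}$ has Property A.
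\vi
\textbf{Example 1.} The word ``hereditarily'' is needed in Theorem \ref{main}. Add a universal vertex to each graph of a cubic expander sequence. Only one vertex of each graph has degree above four, so $\Delta(r)\leq 5/2$. The Dirac measure at that vertex gives a $(0,1)$-Reiter function. The expanders themselves violate uniform hyperfiniteness.
\vi
\textbf{Example 2.} We now prove Theorem \ref{sharp}. Choose an integer $s$ with $2^{1/s}\leq\lambda$, and let $\T$ be the cubic tree with each edge replaced by a path of length $s$. Its balls of radius $r$ have $O(\lambda^r)$ vertices. Since $\T$ is non-amenable, there is an $h>0$ such that at least $h|A|$ edges leave any finite set $A\subset\T$.

For $g\geq1$ let $H$ be a finite connected graph of girth greater than $g$ that is covered by $\T$, with vertex set $\{1,\dots,n\}$. We choose finite connected coverings
$$H=H_0\leftarrow H_1\leftarrow\dots\leftarrow H_n.$$
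Let $V_i$ be the fibre of the vertex $i$ in $H_i$, and put $a_i=|V_1|+\dots+|V_i|$. Free groups are residually finite, so we can arrange successively that
\begin{equation}\label{girth}
\operatorname{girth}(H_{i+1})>g\,a_i\qquad(1\leq i<n).
\end{equation}
Write $\phi_i$ for the covering maps onto $H_i$. The graph $G_g$ has vertex set $V_1\sqcup\dots\sqcup V_n$, and the points of $V_i$ are said to have \emph{level} $i$. For each edge $ij$ of $H$ with $i<j$ and each $x\in V_j$, let $x'$ be the neighbour of $x$ in $H_j$ lying over $i$, and join $x$ to $\phi_i(x')\in V_i$. Note that
\begin{itemize}
\item $\phi_k$ is a graph homomorphism from the part of $G_g$ on the levels $\geq k$ to $H_k$,
\item the fibres of the map $V_j\to V_i$, $x\mapsto\phi_i(x')$, all have the same size.
\end{itemize}

\begin{lemma}
We have $\Delta_{G_g}(r)=O(\lambda^r)$ uniformly in $g$, and $\{G_g\}$ does not have Property A.
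\end{lemma}
\begin{proof}
Order the vertices by increasing level, and suppose that $x\in V_i$ $r$-reaches $y$. Let $v\in V_j$ precede $y$ on the path. The path from $x$ to $v$ stays on the levels $\geq i$, so $\phi_i(v)\in B_{r-1}(x,H_i)$. The level $l$ of $y$ satisfies $l\leq i\leq j$ and $l\neq j$. So $y=\phi_l(v')$ for a neighbour $v'$ of $v$ in $H_j$ lying over $l$. The point $u=\phi_i(v')\in B_r(x,H_i)$ determines both $l$ and $y=\phi_l(u)$. Hence $\reach_{G_g}(r)=O(\lambda^r)$, and Lemma \ref{reach} applies.

Let $p$ be an $(\eps,R)$-Reiter function on $G_g$, where $g>2R+3$. Let $q(i)$ be the average of $(\phi_0)_*p(x)$ over $x\in V_i$. By the two properties above, $q$ is an $(\eps,R)$-Reiter function on $H$. For fixed $z$, the function $i\mapsto q(i)(z)$ is supported in $B_R(z,H)$, and $B_{R+1}(z,H)$ is isomorphic to a ball of $\T$. Applying the isoperimetric inequality to the level sets of this function gives
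$$\sum_{ij\in E(H)}|q(i)(z)-q(j)(z)|\geq h\sum_i q(i)(z).$$
Summing over $z$, we get $3n\eps/2\geq hn$. So $\eps\geq 2h/3$.
\end{proof}

\noindent
An \emph{elimination tree} of a graph is a rooted tree on its vertex set in which one end of every edge of the graph is an ancestor of the other. Its \emph{height} is the number of vertices on a longest branch.

\begin{lemma}\label{elim}
Let $C$ be a connected subgraph of $G_g$ on the levels $\geq k$ such that $T=\phi_k(C)$ is a tree. Then $C$ has an elimination tree of height at most $|V(T)|$.
\end{lemma}
\begin{proof}
Let $x$ be a vertex of $C$ whose level $i$ is least. The graph $\phi_i(C)\subset H_i$ is connected and lies over a tree, so it maps injectively to $T$. A vertex of $C$ with the same image in $T$ as $x$ has level $i$. It is therefore its own image in $H_i$, and so it equals $x$. Thus the components of $C-x$ project to smaller trees. Take $x$ as the root and use induction.
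\end{proof}

\begin{lemma}
The subgraphs of the graphs $G_g$ form a hyperfinite class.
\end{lemma}
\begin{proof}
Fix $m\geq 2$. We find separators containing at most a $4/m$ fraction of the vertices. Finitely many graphs can be ignored, so assume $g\geq 2m+1$. Let $S$ be a subgraph of $G_g$ with $N\geq1$ vertices, and let $k$ be least with $a_k>N/m$. We delete at most $N/m$ vertices of $S$ in each of four steps.

First, delete the levels below $k$.

Second, for a suitable $j\in\{1,\dots,m\}$, delete the vertices lying over the sphere of radius $j$ about $k$ in $H$. Each remaining component either lies over the tree $B_{j-1}(k,H)$, which has at most $3^m$ vertices, or has all its levels above $k$.

Third, project the components of the latter kind to $H_{k+1}$. Since $N<ma_k$, the image is a forest by \eqref{girth}. Root its trees, and delete the vertices of $S$ lying over the depths in a suitable residue class modulo $m$. Now every component projects, in $H_0$ or in $H_{k+1}$, to a tree with at most $3^m$ vertices. By Lemma \ref{elim} it has an elimination tree of height at most $3^m$.

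Fourth, delete the vertices with more than $m3^m$ descendants in these elimination trees, counting each vertex as its own descendant. The numbers of descendants add up to at most $3^mN$, so at most $N/m$ vertices are deleted. A connected set consists of descendants of one of its members. Hence the remaining components have at most $m3^m$ vertices.
\end{proof}

\noindent
The measured graph defined by $G_1,G_2,\dots$ proves Theorem \ref{sharp}.

\section{Uniform hyperfiniteness implies hyperfiniteness of the finite subgraphs}\label{ab}
\noindent
On a finite subset of an orbit the cocycle defines weights $w(x)=\rho(x,x_0)$, unique up to a common factor. We use two standard facts about a Borel set $A$ for which $\cG_A$ has finite components. Choices made component by component can be made in a Borel way. Also, by \eqref{mtp}, the conditional measures of $\mu$ on the components are proportional to $w$.

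\begin{proposition}\label{propab}
A uniformly hyperfinite measured graph with bounded cocycle satisfies condition \textup{(b)} of Theorem \ref{main}.
\end{proposition}
\begin{proof}
Choose Borel sets $Z_n$ with $\mu(Z_n)\leq2^{-n}$ such that $\cG-Z_n$ has finite components. Let the classes of $E_n$ be the components of $\cG-\bigcup_{k\geq n}Z_k$, together with singletons. These relations increase, and they exhaust $E_\cG$ off the saturation of the null set $\limsup Z_n$. So $\cG$ is $\mu$-hyperfinite.

Let $\eta>0$, and let $K(\eta)$ be given by uniform hyperfiniteness. Call a finite connected set $S\subset X$ \emph{bad} if every $K(\eta)$-separator of $\cG_S$ has weight greater than $\eta w(S)$. Fix a countable algebra of Borel sets separating the points of $X$. For a set $U$ in this algebra, let $A_U$ be the union of the bad components of $\cG_U$. If $\mu(A_U)>0$, then every Borel $K(\eta)$-separator of $\cG_{A_U}$ has measure greater than $\eta\mu(A_U)$, which is impossible. By local finiteness, every bad set is a component of some $\cG_U$. So, after discarding an invariant null set, there are no bad sets for any rational $\eta$.

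It remains to remove the weights. Let $S$ be a finite connected set and $0<\eps<1$. Along an edge, $\log w$ changes by at most $\log M$. Consider closed intervals of length $\log M$, repeated along the real line with period $\eps^{-1}\log M$. After a suitable translation, at most $\eps|S|$ vertices have $\log w$ in these intervals. Delete them. On each remaining component $C$ the weights differ by a factor of at most $M^{1/\eps}$. If $\eta\leq\eps M^{-1/\eps}$ is rational, then a $K(\eta)$-separator of $C$ of weight at most $\eta w(C)$ has at most $\eps|C|$ vertices. Thus $\cG_S$ has a $K(\eta)$-separator with at most $2\eps|S|$ vertices.
\end{proof}

\section{Hyperfiniteness and subexponential growth imply Property A}\label{walks}
\noindent
In this section $\cC$ is a class as in Theorem \ref{finite}, and $\Delta=\Delta_\cC$. Given positive edge weights $c$ on a graph, put $\pi(x)=\sum_y c(xy)$, and let $c(\partial A)$ be the total weight of the edges leaving $A$. Diameters of vertex sets are measured in the ambient graph. The main step is the following.

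\begin{proposition}\label{folner}
For every $0<\delta<1$ there is an $R$ with the following property. If a non-empty graph $G\in\cC$ has positive edge weights and no isolated vertices, then some non-empty set $A$ of diameter at most $R$ satisfies $c(\partial A)\leq\delta\pi(A)$.
\end{proposition}

\noindent
The idea is to show that the two ends of a random walk of length $t$ can each name, in a list of length $e^{o(t)}$, the region where the walk is heaviest. This is incompatible with a local spectral gap. The lists are short because a reversible walk sets few records, by the following symmetry argument.

\begin{lemma}\label{records}
Let $(X_n)$ be a stationary reversible Markov chain on a finite set, and let $\ell$ be a real function on this set. Call $n\geq1$ a \emph{record} if $\ell(X_n)>\ell(X_k)$ for all $0\leq k<n$. The expected number of records up to time $t$ is at most $2\sqrt t$.
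\end{lemma}
\begin{proof}
Index the chain by $\Z$. Let $q_n(x)$ be the probability that the chain started at $x$ has $\ell(X_k)<\ell(x)$ for $1\leq k\leq n$. By reversibility, $n$ is a record with probability $\E\,q_n(X_0)$.

Let $A_j$ be the event that $\ell(X_j)>\ell(X_k)$ whenever $0<|k-j|\leq n$. By reversibility and the Markov property, $A_j$ has probability $\E\,q_n(X_0)^2$. The events $A_0,\dots,A_n$ are disjoint. Hence $\E\,q_n(X_0)\leq(n+1)^{-1/2}$, and we sum over $n\leq t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{folner}]
\textbf{Constants.} Put $\gamma=\delta^2/16$. Choose $C_0\geq1$ with $2\Delta(2j)+1\leq C_0e^{\gamma j}$ for all $j\geq1$, and then an integer $t$ with
\begin{equation}\label{choicet}
\big(C_0(t+1)\big)^{16\sqrt t}\,e^{-\gamma t}<\tfrac12.
\end{equation}
Put $D=\Delta(2t)$ and $\beta=1/(12(t+1))$. Choose $a\geq1$, then $L\geq1$, then $\eta>0$ so that
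$$8t^2De^{-a}\leq\beta,\qquad \frac a{L+a}\leq\beta,\qquad \eta(1+tD)e^L\leq\beta.$$
Let $K$ be given by the hyperfiniteness of $\cC$ for $\eta$, and set $R=K+4t$. None of these constants depends on the graph. Now let $G$ and $c$ be given, scaled so that $\pi$ is a probability measure.
\vi
\textbf{Levels.} For a real number $u$ and $i\in\Z$ let
$$\theta_i=e^{u+i(L+a)},\qquad V_i=\{x: e^{-L}\theta_i\leq\pi(x)<\theta_i\}.$$
Let $Z_0$ be the set of vertices in no $V_i$. By averaging, we can choose $u$ so that $\pi(Z_0)\leq a/(L+a)\leq\beta$. We write $V_{\leq i}$ and $V_{>i}$ for the corresponding unions of levels. For $y\in V_j$ we have $\sum_{i<j}\theta_i\leq2\theta_{j-1}\leq 2e^{-a}\pi(y)$. Therefore
\begin{equation}\label{geom}
\sum_{i\in\Z}\theta_i\,|V_{>i}|\leq2e^{-a}.
\end{equation}
\vi
\textbf{Paths through lower levels.} For $i\in\Z$ and $1\leq r\leq2t$, consider the paths of length at most $r$ with two distinct ends in $V_{>i}$ and all inner vertices in $V_{\leq i}$. Let $\cP_{i,r}$ be a maximal family of such paths that are internally disjoint and have different pairs of ends. These pairs form a graph $F_{i,r}$ on $V_{>i}$, and $G$ contains an $r$-subdivision of $F_{i,r}$. So $|\cP_{i,r}|\leq D|V_{>i}|$.

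Let $Z_1$ be the set of inner vertices of the paths in all these families. By \eqref{geom},
$$\pi(Z_1)\leq\sum_{r=1}^{2t}\sum_i 2tD|V_{>i}|\,\theta_i\leq 8t^2De^{-a}\leq\beta.$$
Maximality gives the following property.
\begin{itemize}
\item[$(*)$] If distinct vertices $y,y'\in V_{>i}$ are joined by a walk of length at most $r$ with all inner vertices in $V_{\leq i}\setminus Z_1$, then they are adjacent in $F_{i,r}$.
\end{itemize}
\vi
\textbf{Cells.} Let $G_i\in\cC$ consist of $V_i$ and the paths of $\cP_{i-1,t}$ with both ends in $V_i$. There are at most $D|V_i|$ such paths, so $G_i$ has at most $(1+tD)|V_i|$ vertices. Take a $K$-separator $Y_i$ of $G_i$ with $|Y_i|\leq\eta(1+tD)|V_i|$. Replace each inner vertex in $Y_i$ by one end of its path, obtaining $Y_i'\subset V_i$. Then
$$\pi(Y_i')\leq\eta(1+tD)|V_i|\,\theta_i\leq\beta\pi(V_i).$$
So $Z_2=\bigcup_iY_i'$ has $\pi(Z_2)\leq\beta$.

A \emph{cell} is a component of the graph induced by $F_{i-1,t}$ on $V_i\setminus Y_i'$, for some $i$. The path of an edge inside a cell avoids $Y_i$. Hence each cell lies in a component of $G_i-Y_i$ and has diameter at most $K$. Put $Z=Z_0\cup Z_1\cup Z_2$. Every vertex outside $Z$ lies in exactly one cell.
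\vi
\textbf{Lists.} Let $x\in V_i\setminus Z$ and $1\leq j\leq t$. Let $T_j(x)$ be the set of $y\in V_{>i}\setminus Z$ that end a walk from $x$ of length at most $j$ whose other vertices lie in $V_{\leq i}\setminus Z$. Two such walks can be joined at $x$. So by $(*)$, the set $T_j(x)$ is a clique of $F_{i,2j}$, and
$$|T_j(x)|\leq2\Delta(2j)+1\leq C_0e^{\gamma j}.$$
For $x\notin Z$, consider all sequences $x=y_0,y_1,\dots,y_m$ such that
$$0\leq m\leq16\sqrt t,\qquad y_k\in T_{j_k}(y_{k-1}),\qquad j_1+\dots+j_m\leq t.$$
Let $S(x)$ be the set of cells containing the last term of such a sequence. For $x\in Z$ let $S(x)=\emptyset$. There are at most $(t+1)^{16\sqrt t}$ tuples $(j_1,\dots,j_m)$, so
\begin{equation}\label{list}
|S(x)|\leq\big(C_0(t+1)\big)^{16\sqrt t}e^{\gamma t}.
\end{equation}
Every cell in $S(x)$ is within distance $t$ of $x$.
\vi
\textbf{The two lists meet.} Let $X_0,\dots,X_t$ be the stationary lazy walk, with transition probabilities $P(x,x)=1/2$ and $P(x,y)=c(xy)/(2\pi(x))$ for neighbours $y$. It meets $Z$ with probability at most $3\beta(t+1)=1/4$. Apply Lemma \ref{records} with $\ell=i$ on $V_i$ and $\ell=0$ on $Z_0$. The walk has more than $16\sqrt t$ records with probability at most $1/8$, and the same holds for its reversal.

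With probability at least $1/2$ none of these three events occurs. In that case let $i$ be the highest level visited, and let $n$ and $n'$ be the first and the last time it is visited. The vertices at the successive records form a sequence as above, so the cell of $X_n$ belongs to $S(X_0)$. In the same way the cell of $X_{n'}$ belongs to $S(X_t)$. By $(*)$, consecutive visits to $V_i$ are equal or adjacent in $F_{i-1,t}$, and they avoid $Y_i'$. So the two cells coincide. We have shown that
\begin{equation}\label{meet}
\Pr\big(S(X_0)\cap S(X_t)\neq\emptyset\big)\geq\tfrac12.
\end{equation}
\vi
\textbf{The spectral gap.} Suppose that the required set $A$ does not exist. We use Cheeger's argument in $L^2(\pi)$. Let $f\geq0$ have support of diameter at most $R$. Integrating over the level sets of $f^2$ and applying the Cauchy-Schwarz inequality, we get
$$\delta\|f\|^2\leq\sum_{xy\in E(G)}c(xy)\,|f(x)^2-f(y)^2|\leq 2\,\langle f,(I-P)f\rangle^{1/2}\,\|f\|.$$
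Since $0\leq P\leq I$, this gives $\|Pf\|^2\leq\langle f,Pf\rangle\leq(1-\delta^2/4)\|f\|^2$. Hence $\|Pf\|\leq e^{-2\gamma}\|f\|$.

For a cell $Q$, let $f_Q$ be the indicator function of $\{x:Q\in S(x)\}$. The functions $f_Q,Pf_Q,\dots,P^tf_Q$ are supported within distance $2t$ of $Q$, hence on a set of diameter at most $R$. By \eqref{meet},
$$\tfrac12\leq\sum_Q\langle f_Q,P^tf_Q\rangle\leq e^{-2\gamma t}\sum_Q\|f_Q\|^2=e^{-2\gamma t}\,\E|S(X_0)|.$$
This contradicts \eqref{list} and \eqref{choicet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Fix $\delta$, and take $R$ from Proposition \ref{folner}. Let $G\in\cC$ have non-negative edge weights of total $1$. Apply the proposition to the graph formed by the edges of positive weight. Make the resulting set $A$ a part, remove all the edges meeting it, and repeat. At the end, make the unused vertices singleton parts.

In each step the weight cut is at most $\delta\pi(A)$, which is at most $2\delta$ times the weight removed. So we obtain a partition into sets of diameter at most $R$ that cuts weight at most $2\delta$. By the minimax theorem, there is a random partition of $G$ into sets of diameter at most $R$ that cuts each edge with probability at most $2\delta$. Order the vertices, and let $p(x)$ be the law of the first vertex in the part of $x$. This is a $(4\delta,R)$-Reiter function.
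\end{proof}

\section{Property A and hyperfiniteness imply hereditary uniform amenability}\label{bc}

\begin{proposition}\label{propbc}
If a measured graph is $\mu$-hyperfinite and the class of its finite subgraphs has Property A, then it is hereditarily uniformly amenable.
\end{proposition}
\begin{proof}
Fix $\eps$, take $R$ from Property A, and let $A$ be a Borel set. Let $E_n$ be finite Borel equivalence relations increasing to $E_\cG$. The graph $\cG_A\cap E_n$ has finite components, so it has a Borel $(\eps,R)$-Reiter function $p_n$.

Regard $p_n$ as a $[0,1]$-valued function on $\{(x,z):x\in A,\ z\in B_R(x,\cG_A)\}$. Give this set the finite measure obtained by integrating the uniform measures of the balls against $\mu$. By weak compactness in $L^2$ and Mazur's lemma, there are convex combinations $q_k$ of $\{p_n:n\geq k\}$ that converge almost everywhere to a Borel function $p$.

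The balls are finite, so $q_k(x)\to p(x)$ in $\ell^1$ for almost every $x\in A$. Each edge of $\cG_A$ belongs to $E_n$ for all large $n$. Hence $p$ is an $(\eps,R)$-Reiter function on $\cG_A$ off an invariant null set.
\end{proof}

\section{Hereditary uniform amenability implies uniform hyperfiniteness}\label{ca}

\begin{proposition}\label{propca}
A hereditarily uniformly amenable measured graph with bounded cocycle and $\Delta_\cG(1)<\infty$ is uniformly hyperfinite.
\end{proposition}
\begin{proof}
Fix $\eps>0$ and an integer $d\geq2$ with $d\geq2(1+M)\Delta_\cG(1)/\eps$. Choose $R$ so that every $\cG_A$ has a Borel $(\eps/d,R)$-Reiter function. Let $A$ have positive measure. We remove three sets, each of measure at most $\eps\mu(A)$.

By Theorem \ref{cfw}, $E_\cG$ is an increasing union of finite Borel equivalence relations $E_n$. First remove from $A$ the points having a neighbour outside their $E_n$-class. By local finiteness, their measure is small enough when $n$ is large. All the remaining components are finite.

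Let $C$ be such a component. Each of its subgraphs has a vertex of degree at most $2\Delta_\cG(1)$, so $C$ has an orientation with out-degrees at most $2\Delta_\cG(1)$. Therefore
$$\sum_{x\in C}w(x)\deg_C(x)=\sum_{x\to y}\big(w(x)+w(y)\big)\leq2(1+M)\Delta_\cG(1)\,w(C).$$
So the vertices of degree above $d$ have weight at most $\eps w(C)$. Remove them, and call the remaining set $A'$.

Let $p$ be an $(\eps/d,R)$-Reiter function on $\cG_{A'}$. We round it by correlated sampling, as in \cite{KT,ET}. For a component $C$ of $\cG_{A'}$, take independent uniform points $(z_k,u_k)\in C\times[0,1]$, $k\geq 1$. Label $x\in C$ by $z_k$, where $k$ is the first index with $u_k<p(x)(z_k)$. Two vertices $x,y$ can get different labels only if the first point under the graph of $\max(p(x),p(y))$ is not under the graph of $\min(p(x),p(y))$. This has probability at most $\|p(x)-p(y)\|_1$.

Hence, for some outcome, the vertices having a neighbour with a different label have weight at most $\eps w(C)$. Remove them. Each remaining component has a single label $z$ and lies in $B_R(z,\cG_{A'})$. We have found a Borel $d^{R+1}$-separator of $\cG_A$ of measure at most $3\eps\mu(A)$.
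\end{proof}

\noindent
This completes the proof of Theorem \ref{main}. Indeed, (a)$\Rightarrow$(b) is Proposition \ref{propab}, (b)$\Rightarrow$(c) follows from Theorem \ref{finite} and Proposition \ref{propbc}, and (c)$\Rightarrow$(a) is Proposition \ref{propca}. \qed
\vi
For bounded degrees we can also say exactly what happens when the cocycle is unbounded. Let $\cG^M$ be the spanning subgraph of $\cG$ formed by the edges with $1/M\leq\rho(x,y)\leq M$.

\begin{corollary}
A measured graph of bounded degrees, with an arbitrary cocycle, is uniformly hyperfinite if and only if $\cG^M$ is uniformly amenable for every $M$.
\end{corollary}
\begin{proof}
Each $\cG^M$ is of bounded type, so the two notions agree for it. Uniform hyperfiniteness clearly passes from $\cG$ to $\cG^M$. Conversely, let $d$ bound the degrees. Remove from a Borel set $A$ each $x$ that has a neighbour $y\in A$ with $\rho(x,y)<1/M$. By \eqref{mtp} this removes measure at most $d\mu(A)/M$, and on the rest $\cG$ agrees with $\cG^M$. Take $M\geq d/\eps$ and use the uniform hyperfiniteness of $\cG^M$.
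\end{proof}

\section{Weighted hyperfiniteness and a conjecture of Dvo\v{r}\'ak}\label{dvorak}
\noindent
For graphs of bounded type, uniform hyperfiniteness is also equivalent to weighted hyperfiniteness \cite{Elek}. This means that for every weight function on the vertices there is a $K$-separator carrying at most an $\eps$ fraction of the weight, with $K$ depending only on $\eps$. Large stars rule this out for unbounded degrees. The standard substitute is to bound the treewidth of what remains.

A class is \textbf{fractionally treewidth-fragile} \cite{Dv} if for every $\eps>0$ there is a $k$ with the following property: each member $G$ has a random vertex set $Z$, containing any given vertex with probability at most $\eps$, such that $G-Z$ always has treewidth at most $k$. By the minimax theorem, this is weighted hyperfiniteness with treewidth in place of component size.

Dvo\v{r}\'ak conjectured that every subgraph-closed class with strongly sublinear separators is fractionally treewidth-fragile; see \cite{Dv,DL} and, recently, \cite{Mu}. He proved this for bounded degrees \cite{Dv}, and in general with a treewidth bound that is polynomial in $\eps^{-1}\log|V(G)|$ (see \cite{DL}). We show that the conjecture is false.

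\begin{theorem}\label{counter}
For every $0<\alpha<1$ there are finite graphs $G_1,G_2,\dots$ such that
\begin{itemize}
\item $\sup_n\nabla_r(G_n)=O(\log^7r)$ as $r\to\infty$,
\item every subgraph of $G_n$ with at least $\alpha|E(G_n)|$ edges has treewidth at least $n$.
\end{itemize}
\end{theorem}

\noindent
The construction attaches private copies of a structure to its own edges, a familiar device in lower bounds for graphs of bounded treewidth (see e.g. \cite{DS}). Here the operation itself is iterated. Each round doubles distances and loses almost no connectivity.

In a \emph{$q$-uniform hypergraph} $H$ we allow repeated hyperedges, and we regard the repetitions as different elements of $E(H)$. Let $I(H)$ be the bipartite incidence graph of $H$. Two vertices of $H$ are \emph{adjacent} if they share a hyperedge, and $\reach_H$ refers to this adjacency. Note that $\reach_H(0)=0$.

For $b\geq2$ we define a $b$-uniform hypergraph $\Phi_b(H)$.
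\begin{itemize}
\item For each sequence $\sigma=(e_1,\dots,e_{i})$ of hyperedges of $H$ with $0\leq i\leq b-1$, take a copy $V_\sigma=\{\sigma\}\times V(H)$ of the vertex set. The union of these copies is the vertex set of $\Phi_b(H)$.
\item For all $e_1,\dots,e_b\in E(H)$ and $v_1\in e_1,\dots,v_b\in e_b$, there is a hyperedge $\{y_1,\dots,y_b\}$, where $y_i=((e_1,\dots,e_{i-1}),v_i)$. We call $(e_1,\dots,e_b)$ its \emph{branch}.
\end{itemize}
Given an order on $V(H)$, we order the vertices of $\Phi_b(H)$ so that shorter sequences come first and each $V_\sigma$ is ordered as $V(H)$ is.

\begin{lemma}\label{sparse}
If $H$ is $q$-uniform, then $\reach_{\Phi_b(H)}(r)\leq bq+\reach_H(\lfloor r/2\rfloor)$.
\end{lemma}
\begin{proof}
If two vertices are adjacent, then one of them has the form $(\sigma,v)$, and the sequence of the other begins with $\sigma e$ for some $e\ni v$.

Let $x\in V_\sigma$, and let $U$ be the union of the copies whose sequences begin with $\sigma$, including $V_\sigma$. The set $U$ has at most $bq$ neighbours outside itself, and they all precede $x$. So if $x$ $r$-reaches any other vertex $y$, then the path stays in $U$, and $y\in V_\sigma$.

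Consecutive visits of this path to $V_\sigma$ are at least two steps apart. Between them the path stays in the copies whose sequences begin with $\sigma e$ for a single $e$, so both visited vertices lie in $e$. The visits therefore show that $x$ $\lfloor r/2\rfloor$-reaches $y$ in $H$.
\end{proof}

\noindent
The \emph{density} of a spanning subgraph of $I(H)$ is the fraction of the edges of $I(H)$ that it contains. Put $\kappa(b)=(2+\sqrt{b\log b})/b$.

\begin{lemma}\label{robust}
If $J$ is a spanning subgraph of $I(\Phi_b(H))$ of density $\xi$, then some spanning subgraph of $I(H)$ of density at least $\xi-\kappa(b)$ is a minor of $J$.
\end{lemma}
\begin{proof}
Let $H$ be $q$-uniform. For $\tau=(e_1,\dots,e_i)$ with $1\leq i\leq b$, let $W_\tau$ be the subgraph of $J$ induced on the hyperedges whose branches begin with $\tau$ and on the copies whose sequences begin with $\tau$. For a component $C$ of $W_\tau$, let $N(C)$ be the set of $v\in e_i$ such that $((e_1,\dots,e_{i-1}),v)$ has a $J$-neighbour in $C$. Choose a component $C_\tau$ for which $|N(C_\tau)|$ is largest, and put $d_\tau=|N(C_\tau)|/q$.

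Fix a sequence $\sigma$ of length less than $b$. The graphs $W_{\sigma e}$, $e\in E(H)$, are disjoint from each other and from $V_\sigma$. Contracting each $C_{\sigma e}$ to a point, we obtain as a minor of $J$ a spanning subgraph $J_\sigma$ of $I(H)$. Its density is the average of $d_{\sigma e}$ over $e$. We show that some $J_\sigma$ is dense enough.

Fix a branch $(e_1,\dots,e_b)$, and put $\tau_i=(e_1,\dots,e_i)$ and $\Lambda=\sum_{i=1}^bd_{\tau_i}$. Choose $v_i\in e_i$ uniformly and independently, and let $f=\{y_1,\dots,y_b\}$ be the resulting hyperedge. For $i<j$ the vertex $y_j$ lies in $W_{\tau_i}$. Let $N_{ij}=N(C)$, where $C$ is its component there. The set $N_{ij}$ depends on $v_j$ alone, and $|N_{ij}|\leq qd_{\tau_i}$. Let
$$U_j=|\{i<j:v_i\in N_{ij}\}|.$$
Given $v_j$, this is a sum of fewer than $b$ independent indicators, with mean at most $\Lambda$. By Hoeffding's inequality, $U_j>\Lambda+\sqrt{b\log b}$ has probability at most $b^{-2}$. Since $U_j\leq b$, a union bound over $j$ gives
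$$\E\max_jU_j\leq\Lambda+\sqrt{b\log b}+1.$$

Suppose that $f$ is not isolated in $J$, and let $j$ be the largest index such that $f$ is joined to $y_j$. For $i<j$, the nodes $f$ and $y_j$ lie in the same component of $W_{\tau_i}$. So if $f$ is joined to $y_i$, then $v_i\in N_{ij}$. Thus $\deg_J(f)\leq1+\max_jU_j$ in all cases, and
$$\frac1b\,\E\deg_J(f)\leq\frac1b\sum_{i=1}^bd_{\tau_i}+\kappa(b).$$
Now average over the branch. The left side becomes $\xi$, and the first term on the right becomes a convex combination of the densities of the graphs $J_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $b_k=b(k+1)^3$, where the integer $b\geq4/\alpha$ is so large that $\sum_{k\geq0}\kappa(b_k)\leq\alpha/2$. Fix $n$ and put $q=b_n$. Let $H_n$ have $q$ vertices and $q2^q$ hyperedges, each equal to the whole vertex set. Define
$$H_k=\Phi_{b_k}(H_{k+1})\quad(k=n-1,\dots,0),\qquad G_n=I(H_0).$$
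The hypergraph $H_k$ is $b_k$-uniform. Repeated use of Lemma \ref{sparse} gives
$$\reach_{H_0}(r)\leq\sum_{0\leq k\leq\log_2r}b_kb_{k+1}=O(\log^7r)$$
uniformly in $n$. Order $G_n$ by placing the hyperedges after the vertices. A hyperedge reaches only its $b_0$ neighbours, so $\reach_{G_n}(r)\leq b_0+\reach_{H_0}(r)$. The first assertion now follows from Lemma \ref{reach}.

Let $J$ be a subgraph of $G_n$ with at least $\alpha|E(G_n)|$ edges. We may assume that it is spanning. Applying Lemma \ref{robust} $n$ times, we find a minor of $J$ that is a spanning subgraph of $I(H_n)$ of density at least $\alpha/2$. In this minor, at least an $\alpha/4$ fraction of the $q2^q$ hyperedges have degree at least $\alpha q/4$. At least $\alpha q/4$ of these have the same neighbourhood. Since $\alpha q/4\geq n$, the graph $J$ has a $K_{n,n}$ minor. So its treewidth is at least $n$.
\end{proof}

\begin{corollary}
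There is a subgraph-closed class with strongly sublinear separators that is not fractionally treewidth-fragile.
\end{corollary}
\begin{proof}
Take all subgraphs of the graphs $G_n$ for $\alpha=1/3$. This class has strongly sublinear separators, by the bound on $\nabla_r$ and the facts quoted in Section \ref{further}. If a random set $Z$ contains each vertex of $G_n$ with probability at most $1/3$, then each edge survives in $G_n-Z$ with probability at least $1/3$. So for some outcome $G_n-Z$ has treewidth at least $n$.
\end{proof}

\noindent
The measured graph defined by these $G_n$ is of subexponential type and satisfies all three conditions of Theorem \ref{main}. So beyond bounded degrees, uniform hyperfiniteness and hereditary uniform amenability remain equivalent throughout the subexponential range, while weighted hyperfiniteness, even in its treewidth form, no longer follows from them.

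\end{document}
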